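\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A short proof of the restricted completion theorem\\
for sparse partial Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a partial Latin square of order $n$ that uses every row, column and
symbol at most $\alpha n$ times. Suppose that at most $\beta n$ symbols are
forbidden in each cell, that no symbol is forbidden more than $\beta n$ times
in a row or column, and that no entry of $P$ is forbidden. Andr\'en, Casselgren
and Markstr\"om showed that if $\alpha$ and $\beta$ are small enough absolute
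constants, then $P$ extends to a Latin square with no forbidden entry. We give a
short, self-contained proof. It starts from a Latin square close to the table of
an abelian group of exponent $6$, and corrects one cell at a time by a single
kind of random trade, which is analysed by a union bound.
\end{abstract}

\section{Introduction}

A \emph{partial Latin square} (PLS) of order $n$ is an $n\times n$ array whose
cells are empty or hold a symbol from $[n]=\{1,\dots,n\}$, with no symbol
repeated in a row or column. It is a \emph{Latin square} if no cell is empty,
and it is \emph{$\alpha$-dense} if no row, column or symbol is used more than
$\alpha n$ times. A \emph{completion} of a PLS is a Latin square that retains
all its entries. In a \emph{$(\beta n,\beta n,\beta n)$-array} $A$, each cell
holds a subset of $[n]$ of size at most $\beta n$, and no row or column has more
than $\beta n$ cells containing the same symbol. A PLS \emph{avoids} $A$ if none
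of its entries belongs to the set in the same cell of $A$.

Daykin and H\"aggkvist \cite{DH} conjectured that every $\frac14$-dense PLS has
a completion. Small constant densities were handled by Chetwynd and H\"aggkvist
\cite{CH}, Gustavsson \cite{Gus} and Bartlett \cite{Bar}, the last of whom
reached $9.8\cdot10^{-5}$. For large $n$, much better constants come from
fractional triangle decompositions together with the theorem of Barber, K\"uhn,
Lo, Osthus and Taylor \cite{BKLOT}. Allsop, Bowtell, Lesgourgues and Petrova
\cite{ABLP} recently obtained $0.231$.

On the side of avoidance, H\"aggkvist \cite{Hag} conjectured that for some
$\beta>0$ every $(\beta n,\beta n,\beta n)$-array is avoided by a Latin square.
Andr\'en \cite{And} proved this for even $n$, and Andr\'en, Casselgren and
\"Ohman \cite{ACO} for odd $n$. Recent related work concerns avoidance by an
isotope of a given square \cite{CW}, and fractional decompositions of dense
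graphs with forbidden triangles \cite{DLP}.

Andr\'en, Casselgren and Markstr\"om \cite{ACM} solved the two problems
simultaneously.

\begin{theorem}[\cite{ACM}]\label{th:main}
There exist $\alpha,\beta>0$ for which the following holds for all $n\ge1$.
Whenever an $\alpha$-dense PLS $P$ of order $n$ avoids a
$(\beta n,\beta n,\beta n)$-array $A$ of order $n$, some completion of $P$ also
avoids $A$.
\end{theorem}

Their proof, the only one known to us, uses Br\`egman's bound on permanents,
Galvin's theorem on list edge colouring, and a separate starting square for odd
$n$. It ends with a case analysis of nested trades, during which the load on
every row, column and symbol has to be controlled. The proof in this paper needs
none of this. Its only outside ingredient is that the multiples of an irrational
number are dense modulo $1$, and the only record it keeps is the total number of
changed cells. For large $n$ it gives $\alpha=\beta=10^{-5}$, the values stated
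in the arXiv version of \cite{ACM}.

Several of the ideas have earlier sources. Correcting a structured square by
bounded trades is the method of \cite{CH,Bar,ACM}, and removing a forbidden
entry by prescribing another is done in \cite{ACM}. Bartlett \cite{Bar}, using
the moves of Jacobson and Matthews \cite{JM}, showed for the completion problem
that it suffices to preserve the structure globally. The trade in Step II below
is an analogue of the associated octahedron that Keevash \cite{Kee} uses in
characteristic $2$. The configuration in Step III is built on the cycle
transformer of Barber, Glock, K\"uhn, Lo, Montgomery and Osthus
\cite[Section~3.1]{BGKLMO}; transformers go back to \cite{BKLO}.

We add two observations. First, groups of exponent $6$ exist with order close to
any large $n$, and in their tables every entry can be inserted by a bounded
trade. Second, if the middle layer of the transformer is read off from the
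current Latin square, then inserting one \emph{given} entry reduces to inserting
thirteen \emph{uniformly random} ones.

Section 2 restates the theorem in terms of triples and outlines the argument.
The proof is in Section 3, and Section 4 comments on the constants.

\section{Terminology, notation and outline of the proof}

Let $V_1,V_2,V_3$ be the sets of rows, columns and symbols, regarded as disjoint
\emph{classes} of $n$ \emph{vertices} each. The index of a class is read modulo
$3$. A \emph{pair} or \emph{triple} consists of two or three vertices from
different classes. We write a triple as $xyz$ in any order, or as $(x,y,z)$ in
the order row, column, symbol. A PLS is then a set of triples covering each pair
at most once, and a Latin square covers each pair exactly once.

Let $F$ be the set of \emph{forbidden} triples $(r,c,s)$, those for which $s$
lies in cell $(r,c)$ of $A$. The hypotheses of Theorem \ref{th:main} say that
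\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{each vertex is in at most $\alpha n$ triples of $P$,}\\
\text{each pair is in at most $\beta n$ triples of $F$, and $P\cap F=\emptyset$.}
\end{gathered}
\end{equation}
In particular, $|P|\le\alpha n^2$ and $|F|\le\beta n^3$.

For multisets $X,Y$ of triples, $X+Y$ is their union with multiplicities, and
$X\sim Y$ means that every pair lies in equally many members of $X$ and of $Y$.
Suppose that $X\sim Y$, that $X$ has no repeated member, and that $X$ is
contained in a Latin square $L$. Then $(L\setminus X)+Y$ covers every pair
exactly once, so it is again a Latin square. This replacement is a \emph{trade}.

We shall prove the following.

\begin{theorem}\label{th:large}
Let $\alpha=\beta=10^{-5}$. There is an $n_0$ such that if $n\ge n_0$, and a PLS
$P$ and a set $F$ of triples satisfy \eqref{eq:hyp}, then some Latin square
contains $P$ and is disjoint from $F$.
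\end{theorem}

Theorem \ref{th:main} follows with both constants equal to
$\min\{10^{-5},1/n_0\}$, because $P$ and $F$ are then empty when $n<n_0$. The
proof of Theorem \ref{th:large} has four steps.

\begin{enumerate}[\qquad Step I.]
\item Choose a Latin square $L_0$ that has few forbidden triples and contains
almost all of the table $T$ of a group of exponent $6$.
\item Give a trade of at most $12$ cells that inserts a triple $p$ into $T$. For
random $p$, this trade is likely to be usable in any square close to $T$.
\item Insert a given triple by reducing to thirteen random ones.
\item Repeat Step III until nothing is left to correct.
\end{enumerate}

\section{Proof of Theorem \ref{th:large}}

Throughout, $\alpha=\beta=10^{-5}$ and $n$ is large. Terms $o(1)$ tend to $0$ as
$n\to\infty$, uniformly in all other data, and \emph{whp} means with probability
$1-o(1)$.

\bigskip\noindent
{\bf Step I: the starting square.}
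We first choose $m=4^k3^\ell\le n$ with $m=(1-o(1))n$ and $k,\ell\to\infty$. To
see that this is possible, fix $\varepsilon>0$. Since $\log_34$ is irrational,
there is a finite set of integers $k\ge1/\varepsilon$ such that the numbers
$k\log_34$ meet every interval of length $\varepsilon$ modulo $1$. For one of
these $k$ and some integer $\ell$ we have
$3^{-\varepsilon}n\le4^k3^\ell\le n$, and $\ell\ge1/\varepsilon$ if $n$ is
large. Now let $\varepsilon$ tend to $0$ slowly.

Let $\Gamma$ be the ring $\F_4^k\times\F_3^\ell$, so that $6x=0$ for all
$x\in\Gamma$, and put
\[
T=\{(x,y,z)\in\Gamma^3: x+y+z=0\}.
\]
Once $\Gamma$ is identified with an $m$-subset of each class, $T$ is a PLS.

\begin{lemma}\label{lem:start}
For a suitable identification there is a Latin square $L_0$ of order $n$ with
$|T\setminus L_0|=o(n^2)$ and $|L_0\cap F|\le|F|/n$.
\end{lemma}

\begin{proof}
Begin with any identification. Choose $\theta\in\Gamma$ such that $\theta$ and
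$1+\theta$ are units: take an element outside $\F_2$ in each factor $\F_4$, and
$1$ in each factor $\F_3$. Then $T$ splits into the $m$ transversals
\[
\{(x,\ \theta x+g,\ -(1+\theta)x-g):x\in\Gamma\},\qquad g\in\Gamma,
\]
each of which uses every row, column and symbol of $T$ once. We apply the
classical prolongation. Divide the vertices outside $\Gamma$ into $n-m\le m$
triples $(r,c,s)$, give each its own transversal, and replace every $(x,y,z)$ in
that transversal by $(r,y,z)$, $(x,c,z)$ and $(x,y,s)$. Then add any Latin square
on the vertices outside $\Gamma$. The result is a Latin square $L_0$ with
$|T\setminus L_0|=m(n-m)=o(n^2)$.

Finally, apply a uniformly random permutation of the symbols to both $T$ and
$L_0$. The expected size of $L_0\cap F$ is $|F|/n$, so some permutation does at
least as well.
\end{proof}

\medskip\noindent
{\bf Step II: trades in the group table.}
For $p=(x,y,z)\in\Gamma^3$, put $d=x+y+z$ and define the sets
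\begin{align*}
B(p)&=\{(x,\ y+jd,\ z-(j+1)d),\ \ (x-d,\ y+jd,\ z-jd)\ :\ 0\le j\le5\},\\
W(p)&=\{(x-d,\ y+jd,\ z-(j+1)d),\ \ (x,\ y+jd,\ z-jd)\ :\ 0\le j\le5\}.
\end{align*}
For a triple $p\notin\Gamma^3$, put $B(p)=W(p)=\emptyset$.

\begin{lemma}\label{lem:group}
The sets $B(p)\subseteq T$ and $W(p)$ have the following properties.
\begin{enumerate}[\rm(i)]
\item If $p\in\Gamma^3$, then $p\in W(p)$ and $B(p)\sim W(p)$.
\item If $p$ is a uniformly random triple, then $\PP[q\in B(p)]\le12/m^2$ and
$\PP[q\in W(p)]\le12/m^3$ for every triple $q$.
\item If two vertices of $p$ are fixed and the third is uniformly random, then
$\PP[q\in B(p)]=o(1)$ for every triple $q$ that does not contain both fixed
vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $B(p)$ is the part of $T$ in rows $x$ and $x-d$ and columns
$y+\langle d\rangle$. Both rows hold the symbols $z+\langle d\rangle$ in these
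columns, and $W(p)$ arises by interchanging the two rows. Taking $j=0$ shows that
$p\in W(p)$.

In (ii) and (iii) we may condition on $p\in\Gamma^3$, since the sets are empty
otherwise.

(ii) Here $x,y,d$ are independent and uniform in $\Gamma$. Hence, for each of the
expressions listed above, its row, its column and $d$ are independent and
uniform. The coordinate sum of the expression is $0$ in $B(p)$ and $\pm d$ in
$W(p)$. So the twelve expressions in $B(p)$ are each uniform in $T$, and the
twelve in $W(p)$ are each uniform in $\Gamma^3$.

(iii) Again $d$ is uniform. We may assume $q\in T$. Some fixed vertex of $p$
differs from the corresponding coordinate of $q$. If $q\in B(p)$, then this fixed
non-zero difference equals $jd$ for some $1\le j\le5$. But $jd$ is uniform in the
subgroup $j\Gamma$, which has at least $\min\{4^k,3^\ell\}$ elements.
\end{proof}

\medskip\noindent
{\bf Step III: inserting a given triple.}
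For a particular triple $t$, the set $B(t)$ may be missing from the current
square, or $W(t)$ may contain forbidden triples. The next lemma gets around this.

\begin{lemma}\label{lem:insert}
Let $L$ be a Latin square with $|T\setminus L|\le n^2/200$, and let
$t\notin L\cup F$ be a triple such that $P\cup\{t\}$ is a PLS. Then there is a
Latin square $L'$ with
\[
t\in L',\qquad L\cap P\subseteq L',\qquad L'\cap F\subseteq L,\qquad
|L\setminus L'|\le171.
\]
\end{lemma}

\begin{proof}
Subscripts of vertices are read modulo $6$. Name vertices $v_i\in V_i$,
$1\le i\le6$, by
\[
t=v_1v_3v_5,\qquad v_1v_2v_3,\ v_3v_4v_5,\ v_5v_6v_1\in L.
\]
Choose twelve \emph{variables} $w_i\in V_i$ and $z_i\in V_{i+2}$ independently
and uniformly at random, and define $a_i\in V_{i+2}$ and $b_i\in V_{i+1}$ by
\[
v_iz_{i-1}a_i\in L,\qquad v_iz_ib_i\in L.
\]
Since $L$ is a Latin square, $a_i$ is a bijective function of $z_{i-1}$ and $b_i$
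is a bijective function of $z_i$. Thus each of the $24$ random vertices is
uniform in its class and depends on a single variable.

\smallskip
\emph{The trade.} For $u\in\{v,w\}$ consider the two lists, of $13$ and $15$
triples,
\begin{align*}
I(u)&:\quad u_1u_3u_5,
 && u_iu_{i+1}z_i,\quad u_ia_ib_i &&(1\le i\le6),\\
O(u)&:\quad u_1u_2u_3,\quad u_3u_4u_5,\quad u_5u_6u_1,
 && u_iz_{i-1}a_i,\quad u_iz_ib_i &&(1\le i\le6);
\end{align*}
see Figure \ref{fig:fan}. Each list contains the pairs
\[
u_1u_3,\quad u_3u_5,\quad u_5u_1,\qquad
u_iu_{i+1},\quad u_iz_{i-1},\quad u_ia_i,\quad u_ib_i,\quad u_iz_i
\qquad(1\le i\le6)
\]
once each. The remaining pairs are the $a_ib_i$ in $I(u)$, and the $z_{i-1}a_i$
and $z_ib_i$ in $O(u)$. These do not depend on $u$. Therefore
\begin{equation}\label{eq:swap}
O(v)+I(w)\sim I(v)+O(w),
\end{equation}
and this identity holds whether or not some of the named vertices coincide.

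\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!30] (0,1.6)--(-3,0)--(-1,0)--cycle;
\fill[gray!30] (0,1.6)--(1,0)--(3,0)--cycle;
\draw (-6,1.6)--(6,1.6)--(3,0)--(-3,0)--cycle;
\foreach \x in {-3,-1,1,3} {\draw (0,1.6)--(\x,0); \fill (\x,0) circle (2pt);}
\foreach \x in {-6,0,6} {\fill (\x,1.6) circle (2pt);}
\node[above] at (-6,1.6) {$u_{i-1}$};
\node[above] at (0,1.6) {$u_i$};
\node[above] at (6,1.6) {$u_{i+1}$};
\node[below] at (-3,0) {$z_{i-1}$};
\node[below] at (-1,0) {$a_i$};
\node[below] at (1,0) {$b_i$};
\node[below] at (3,0) {$z_i$};
\end{tikzpicture}
\caption{Triples of $I(u)$ (white) and $O(u)$ (grey) at the vertex $u_i$.}
\label{fig:fan}
\end{figure}

By construction, $t\in I(v)$ and all members of $O(v)$ lie in $L$. Each
$p\in I(w)$ has its three vertices determined by three different variables, so it
is a uniformly random triple. Whp all thirteen of them lie in $\Gamma^3$, and
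then \eqref{eq:swap} and Lemma \ref{lem:group}(i) give
\[
X:=O(v)+\sum_{p\in I(w)}B(p)\quad\sim\quad
Y:=I(v)+O(w)+\sum_{p\in I(w)}\bigl(W(p)\setminus\{p\}\bigr).
\]
Here $t\in Y$ and $|X|\le15+13\cdot12=171$. So $L'=(L\setminus X)+Y$ is as
required, provided that
\begin{enumerate}[(a)]
\item every member of $X$ lies in $L\setminus P$, and no member of $Y$ lies in
$F$;
\item $X$ has no repeated member.
\end{enumerate}

\emph{Condition (a).} The first three triples of $O(v)$ differ from $t$ and share
a pair with it, so they are not in $P$. Each of the other twelve is uniform among
the $n$ triples of $L$ at some $v_i$, so it is in $P$ with probability at most
$\alpha$. We know that $t\notin F$. Each of the other $27$ triples of $I(v)+O(w)$
has a uniform vertex ($z_i$, $a_i$ or $w_i$) that is independent of its other two
vertices, so it is in $F$ with probability at most $\beta$. Applying Lemma
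\ref{lem:group}(ii) to the thirteen triples $p$, we find that (a) fails with
probability at most
\begin{equation}\label{eq:fail}
12\alpha+27\beta+156\left(\frac{|T\setminus L|+|P|}{m^2}+\frac{|F|}{m^3}\right)
\le\frac{156}{200}+168\alpha+183\beta+o(1)<0.79.
\end{equation}

\emph{Condition (b).} It remains to show that (b) holds whp. There are boundedly
many coincidences to exclude, of three kinds. We use repeatedly that a uniform
vertex lies in a triple independent of it with probability at most $1/n$.

\smallskip\noindent
{\bf Case 1.} \emph{Two triples of $O(v)$.}
The first three are distinct, since $t\notin L$. The two that depend on the same
$z_i$ coincide only if $v_iv_{i+1}z_i\in L$, which has probability $1/n$. For any
other two, one contains a vertex $z_i$ that is independent of the other triple.

\smallskip\noindent
{\bf Case 2.} \emph{A triple $q$ of $O(v)$ and a set $B(p)$.}
As $q$ depends on at most one variable, $p$ has two vertices $y,y'$ whose
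variables are not used by $q$. Reveal the variable of $y$ last. By Lemma
\ref{lem:group}(iii), whp $q\in B(p)$ only if $y'\in q$, and the latter has
probability $1/n$.

\smallskip\noindent
{\bf Case 3.} \emph{Two sets $B(p)$ and $B(p')$.}
Different members of $I(w)$ use different sets of three variables. So $p$ has a
vertex whose variable is not used by $p'$; let $e$ be the pair formed by its other
two vertices. Reveal that variable last. Since $|B(p')|\le12$, Lemma
\ref{lem:group}(iii) shows that whp every triple of $B(p)\cap B(p')$ contains
$e$. By symmetry, whp every such triple also contains a certain pair $e'$ of
$p'$. It therefore suffices to show that whp no triple of $T$ contains both $e$
and $e'$.

If $e$ and $e'$ use different sets of variables, then $e'$ has a vertex
independent of $e$. At most one triple of $T$ contains $e$, and it contains this
vertex with probability at most $1/n$. Otherwise, the list of pairs of $I(w)$
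given above shows that $\{e,e'\}$ is $\{w_iz_{i-1},w_ia_i\}$ or
$\{w_iz_i,w_ib_i\}$ for some $i$. Then $T$ would have to contain $w_iz_{i-1}a_i$
or $w_iz_ib_i$, respectively. This has probability at most $1/n$, because $w_i$
is independent of the other two vertices.

\smallskip
Thus the construction succeeds with probability at least $0.21-o(1)>0$.
\end{proof}

\medskip\noindent
{\bf Step IV: correcting the square.}
For a Latin square $L$, let $f(L)=|P\setminus L|+|L\cap F|$. By Lemma
\ref{lem:start}, $f(L_0)\le(\alpha+\beta)n^2$. Suppose that $L$ has been obtained
from $L_0$ by applications of Lemma \ref{lem:insert}, each of which decreased
$f$. There were at most $f(L_0)$ of them, so
\[
|T\setminus L|\le171(\alpha+\beta)n^2+o(n^2)\le n^2/200,
\]
and the lemma is still available. If $f(L)>0$, we choose $t$ as follows.

If $P\not\subseteq L$, take any $t\in P\setminus L$. If $P\subseteq L$, take
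$(r,c,s_0)\in L\cap F$. Since $P\cap F=\emptyset$, the cell $(r,c)$ is empty in
$P$. At most $(2\alpha+\beta)n<n$ symbols occur in row $r$ or column $c$ of $P$
or are forbidden in this cell. Let $s$ be any other symbol, and take $t=(r,c,s)$.

In both cases $t\notin L\cup F$ and $P\cup\{t\}$ is a PLS. The square $L'$ given
by Lemma \ref{lem:insert} loses no triple of $P$ and gains no triple of $F$. In
the first case it gains $t\in P$, and in the second it loses $(r,c,s_0)\in F$.
Hence $f(L')<f(L)$. The process ends with a Latin square on which $f$ vanishes,
and this proves Theorem \ref{th:large}. \qed

\section{Concluding remarks}

The local and global sparsity of $P$ and $F$ enter the proof separately. If
$|P|/n^2+|F|/n^3\le\delta$, then Step IV takes at most $\delta n^2$ rounds, and
the left side of \eqref{eq:fail} stays below
$12\alpha+27\beta+156\cdot172\,\delta+o(1)$. So, for large $n$, the conclusion of
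Theorem \ref{th:large} holds under this extra assumption for any fixed
$\alpha,\beta,\delta\ge0$ with
\[
12\alpha+27\beta+26832\,\delta<1.
\]
Bartlett \cite{Bar} proved a result of this form for $F=\emptyset$, with the same
limit $1/12$ on $\alpha$.

The simplicity of Step I has a price. Approximating $n$ by $4^k3^\ell$ makes
$n_0$ very large, and the constants that we obtain for \emph{all} $n$ are
correspondingly small; in \cite{ACM} the threshold $n_0$ is also left
unspecified. We do not expect the method to approach the conjectured values
$\alpha=1/4$ for completion \cite{DH} and $\beta=1/3$ for avoidance \cite{Hag}.

\end{document}
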